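# Shortest paths in one-counter systems: the leading constant lies between 1 and 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L(n)$ be the largest finite distance between two zero-counter configurations of a one-counter system with $n$ states. The best known bounds were $n^2/2-O(n)\le L(n)\le 14n^2$. We prove
$$(1-o(1))\,n^2\le L(n)\le \tfrac32n^2+6n .$$
The optimal leading constant is exactly $1$ for systems in which every strongly connected component with cycles of both signs has cycles of both signs of length $o(n)$.

## 1. Introduction

A *one-counter system* has $n$ states and a counter with values in $\mathbb N$. A transition $(p,d,q)$ moves from $p$ to $q$ and adds $d$ to the counter. *Non-zero transitions* have $d\in\{-1,0,1\}$ and are enabled when the counter is positive. *Zero tests* have $d\in\{0,1\}$ and are enabled when it is zero. Let $L(n)$ be the maximum length of a shortest path from $(p,0)$ to $(q,0)$, over all such systems and all pairs for which a path exists.

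**Previous results.** Chistikov, Czerwiński, Hofman, Pilipczuk and Wehar [1] proved $L(n)\le14n^2$. Recent work still uses this bound [4, 5], and I know of no improvement. For the special case without zero tests, Deléage and Pierre [2] proved the bound $2n^2+4n$. The best lower bound, $n^2/2-O(n)$, comes from two cycles of coprime lengths [2, 3]. Narrowing the gap between $1/2$ and $14$ is open problem (2) of [1].

**New results.** Let $G$ be the directed multigraph of non-zero transitions, weighted by their counter updates. The *effect* of a walk is its total weight. Cycles are simple, and are called positive or negative according to their effect. A *component* is a strongly connected component of $G$. It is *mixed* if it has both a positive and a negative cycle.

**Theorem 1.** Suppose $(q,0)$ is reachable from $(p,0)$ in a system with $n$ states.

- **(a)** Some path between them has length at most $\frac32n^2+6n$.
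- **(b)** If every mixed component has a positive cycle and a negative cycle of length at most $\ell$, then some path has length at most $n^2+(9\ell+2)n$.

**Theorem 2.** Put $\varepsilon_n=\log\log n/\log n$. Then $L(n)\ge(1-O(\varepsilon_n))n^2$. This holds even for systems whose components all have $O(\varepsilon_n n)$ states.

The ratio between the upper and lower constants thus drops from $28$ to $3/2$, and the constant $1$ in Theorem 1(b) is optimal. For $n\ge5$, Theorem 1(a) also improves the bound of [2] for systems without zero tests. I do not determine the exact constant for unrestricted systems.

**Corollary 3.**

1. An $n$-state one-counter automaton with non-empty language accepts a word of length at most $\frac32n^2+6n$. Length $(1-o(1))n^2$ is sometimes necessary.
2. If $(q,c')$ is reachable from $(p,c)$, it is reachable in at most $\frac32n^2+6n+n\max(c,c')$ steps.

**Method.** From [1] we take the idea of first minimizing the number of visits to zero. From [1, 2] we take the idea of pumping a positive and a negative cycle and shortening the walk between them modulo the gcd of their effects. The new ingredients are an injective charging of high configurations to states in other components, a height bound for reaching a positive cycle, and a choice of cycles with controlled intersection. The lower bound runs the two-cycle example of [2, 3] on every pair among many cycles.

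## 2. The lower bound

**Parameters.** Let $n$ be large and $r=\lfloor \log n/(20\log\log n)\rfloor$. Divide $[r^5,2r^5]$ into $r^2$ equal intervals. By the prime number theorem, one of them contains at least $r^2$ primes. Choose distinct primes $p_{ij}$, $1\le i\le j\le r$, from that interval, and put $p_{ji}=p_{ij}$. Define
$$N_i=\prod_{j=1}^r p_{ij},\qquad g=\Big\lfloor\frac{n-2}{\sum_iN_i}\Big\rfloor,\qquad n_i=gN_i .$$
Then $\sum_i N_i\le n^{1/3}$, so $g\ge\sqrt n$. The $N_i$ agree up to a factor $(1+r^{-2})^r$, so $n_i=(1+O(1/r))\,n/r$. For $i\ne j$ we have $\gcd(n_i,n_j)=gp_{ij}$.

**Non-zero transitions.** The states are $v_{i,x}$ for $1\le i\le r$ and $x\in\mathbb Z_{n_i}$, a start state, an end state, and isolated states bringing the total to $n$. The non-zero transitions are
$$(v_{i,x},+1,v_{i,x+1}),\qquad (v_{i,x},-1,v_{i,x-1}),$$
and the *bridges* $(v_{i,0},0,v_{j,1})$ for $i<j$. All components have size $O(n/r)$.

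The *line* $[i,c]$, with $c$ taken modulo $n_i$, consists of the configurations $(v_{i,x},h)$ with $h-x\equiv c\pmod{n_i}$. It has one configuration for each counter value. Non-zero transitions other than bridges stay on a line. A bridge taken at counter value $h$ leads from $[i,h]$ to $[j,h-1]$.

**Tasks.** A *task* is a tuple $\tau=(\varphi,i,j,t)$ with $r\le\varphi<g$, $i<j$ and $2\le t<p_{ij}$. Let $Y_\tau$ be the largest integer below $N_iN_j/p_{ij}$ such that
$$Y_\tau\equiv t \pmod{p_{ij}},\qquad Y_\tau\equiv0\pmod{p_{il}},\qquad Y_\tau\equiv1\pmod{p_{jl}}\qquad(l\notin\{i,j\}).$$
Put $H_\tau=\varphi+gY_\tau$. The congruences determine $Y_\tau$ modulo $N_iN_j/(p_{ij}p_{ii}p_{jj})$. Hence
$$\Big(1-\frac1{p_{ii}p_{jj}}\Big)\frac{n_in_j}{gp_{ij}}\le H_\tau<\frac{n_in_j}{gp_{ij}}=\operatorname{lcm}(n_i,n_j).\tag{1}$$
The *source* of $\tau$ is the line $[i,H_\tau]$, and its *target* is the line $[j,H_\tau-1]$.

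**Claim.** If non-zero transitions lead from the source of $\tau$ to the target of $\tau'=(\varphi',i',j',t')$, then either $\varphi'<\varphi$, or $\tau'=\tau$ and the counter is at least $H_\tau$ at some point.

*Proof.* Suppose $\beta$ bridges are used, so $0\le\beta<r$. Then $\varphi-\beta\equiv\varphi'-1\pmod g$. Both sides lie in $[0,g)$, so $\varphi'=\varphi-\beta+1$. This settles the case $\beta\ge2$.

If $\beta=0$, then $j'=i$ and $Y_\tau\equiv Y_{\tau'}\pmod{N_i}$. Since $i'<j'<j$, the two sides are $t$ and $1$ modulo $p_{ij}$, a contradiction.

If $\beta=1$, the bridge is taken at a counter value $h$ with $h\equiv H_\tau\pmod{n_i}$ and $h\equiv H_{\tau'}\pmod{n_{j'}}$. So $Y_\tau\equiv Y_{\tau'}\pmod{p_{ij'}}$. The left side is $t$ if $j'=j$, and $0$ otherwise. The right side is $t'$ if $i'=i$, and $1$ otherwise. This forces $\tau'=\tau$. Now $h\equiv H_\tau$ modulo $\operatorname{lcm}(n_i,n_j)$, and (1) gives $h\ge H_\tau$. ∎

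**Zero tests.** List the tasks as $\tau_1,\tau_2,\dots$ in nondecreasing order of $\varphi$. Test $0$ leads from the start state to the counter-$1$ configuration of the source of $\tau_1$. Test $a$ leads from the counter-$0$ configuration of the target of $\tau_a$ to the counter-$1$ configuration of the source of $\tau_{a+1}$. For the last task, it leads instead to the end state with counter $0$.

The end is reachable from the start: for each task, climb to $H_\tau$, take the bridge, and descend to $0$.

Now take any path from the start to the end, and fix a task $\tau_a$. Consider the first test used whose number is at least $a$. The preceding test entered the source of a task numbered at most $a$. By the Claim, these two tests are numbers $a-1$ and $a$, and the counter reaches $H_{\tau_a}$ between them. So each task $\tau$ accounts for its own excursion of length at least $2H_\tau$. By (1), the path has length at least
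$$\sum_{i<j}(g-r)(p_{ij}-2)\cdot2\Big(1-\frac1{p_{ii}p_{jj}}\Big)\frac{n_in_j}{gp_{ij}}=(1-O(1/r))\,n^2 .$$
This proves Theorem 2. ∎

## 3. The upper bound: reduction to one component

From now on a *configuration* is a pair $(v,h)$ of a state and a *height* $h\ge0$. A *run* is a sequence of configurations following edges of $G$, with the height changing by their weights. Runs use no zero tests. We use three simple facts.

- Raising all heights of a run by a constant gives a run.
- The piece of a run from height $H$ to its first subsequent visit to height $j<H$ is called a *descent*. It remains a run when shifted to end at any nonnegative height.
- Reversing all edges and negating their weights reverses runs and exchanges positive and negative cycles. "By symmetry" refers to this operation.

Take a path from $(p,0)$ to $(q,0)$ with the fewest visits to counter value $0$. There are at most $n$ such visits. Between them lie maximal stretches with positive counter. Subtracting $1$ from the counter turns these stretches into runs, which we call *arcs*. Each arc starts and ends at height $0$, and may be replaced by any run with the same ends. By minimality:

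> **(T)** No run leads from a configuration of one arc to a configuration of a later arc.

In particular, different arcs are disjoint.

The *crossing cost* of an arc is the sum of the heights at both ends of all its edges between different components. Choose each arc to have minimum crossing cost among runs with its ends. An arc meets a component in at most one interval, called a *segment*. Rerouting a segment between the same end configurations does not change the crossing cost.

Repeated configurations can be cut out at the end, so it suffices to count distinct configurations. Fix a component $S$ with $s$ states.

### 3.1 Components that are not mixed

**Lemma 4.** If $S$ is not mixed, its segments can be chosen to use at most $sn$ configurations in total.

*Proof.* By symmetry, assume $S$ has no negative cycle. Then every walk in $S$ has effect at least $-(s-1)$, so it can be followed from any height at least $s$. Remove repeated configurations from the segments, and fix $v\in S$. The visits of any one arc to $v$ now have increasing heights.

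In total, at most $s$ visits to $v$ have height below $s$. Consider a visit $(v,h)$ with $h\ge s$, and let $(v,H)$ be the last visit to $v$ on the same arc. Label $(v,h)$ by the final state of the descent from $(v,H)$ to height $H-h$. This descent drops by $h\ge s$, so the label lies outside $S$. It suffices to show that the labels are distinct.

Suppose visits at heights $h<h'$ on one arc have the same label. Delete the closed walk between these visits, and the closed walk between the ends of their descents. The part between the deletions is lowered by $h'-h$. Up to the last visit to $v$, it is a walk in $S$ starting at height $h\ge s$. After that it stays at height at least $H-h'\ge0$. We obtain a run with the same ends and smaller crossing cost, because the edge leaving $S$ has been lowered. This is a contradiction.

Suppose $(v,h)$ on one arc and $(v,h')$ on a later arc have the same label $w$. Let $(v,H')$ be the last visit on the later arc. From $(v,h)$, follow the edges that the later arc uses from $(v,h')$ to $(v,H')$. Then follow the earlier arc's descent by $h$. This run reaches $(w,H'-h')$, which is on the later arc, contradicting (T). ∎

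### 3.2 Mixed components

Let $S$ be mixed, and let $g$ be the gcd of the effects of its cycles. There is a map $\pi:S\to\mathbb Z_g$ such that each edge $u\to v$ of $S$ has weight $\pi(v)-\pi(u)$ modulo $g$. The *class* $h-\pi(v)\in\mathbb Z_g$ of $(v,h)$ is constant along runs in $S$.

A configuration is *rising* if runs in $S$ from it reach arbitrarily large heights. It is *falling* if runs in $S$ reach it from arbitrarily large heights. Both properties are preserved by raising. Let $f^+(v)$ and $f^-(v)$ be the least heights at which $v$ is rising and falling, respectively.

For a rising $X=(x,h)$ and a falling $Y=(y,h')$, define the *excess*
$$e(X,Y)=\max\{h-f^+(x),\ h'-f^-(y)\}.$$
The next proposition is proved in Section 4.

**Proposition 5.** Let $\Delta=(s+2)^2/2$. There is an integer $\gamma\ge1$ with the following properties.

1. $f^\pm(v)\le s-\gamma$ for all $v\in S$.
2. If $X$ is rising, $Y$ is falling, and they have the same class, then some run in $S$ from $X$ to $Y$ has at most $(\gamma s+\Delta)/g$ distinct configurations above height $M=s-\gamma+e(X,Y)$.

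If $S$ has a positive and a negative cycle of length at most $\ell$, the statement also holds with $\Delta=9\ell s$.

Call a segment in $S$ *high* if its first configuration is rising and its last is falling. By Proposition 5 and (T), each class contains at most one high segment.

**Lemma 6.** The excesses $e$ of the high segments in $S$ satisfy $\sum\lceil e/g\rceil\le n-s$.

*Proof.* Consider a high segment ending at $Y=(y,H)$. For each integer $i\ge0$ with $H-ig>f^-(y)$, take the descent along its arc from $Y$ to height $ig$, and record its final state as a label. This gives $\lceil(H-f^-(y))/g\rceil$ labels. They lie outside $S$ and are reachable from $S$. We claim that all labels, over all high segments, are distinct.

Suppose indices $i>i'$ on one arc give the same label. Delete the closed walk between the ends of the two descents, and lower the first descent by $(i-i')g$. It now starts at a falling configuration in the class of $Y$. By Proposition 5, the segment can be rerouted to end there. This reduces the crossing cost, a contradiction.

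Suppose index $i$ on one arc and index $i'$ on a later arc give the same label $w$. By Proposition 5, the start of the earlier segment can reach $(y,H-ig+i'g)$, where $(y,H)$ is that segment's end. Its descent then leads to $(w,i'g)$ on the later arc, contradicting (T).

By symmetry, the corresponding sum for the first configurations of the high segments is at most the number of states outside $S$ that can reach $S$. The two sets of outside states are disjoint. ∎

**Proof of Theorem 1.** Reroute every high segment by Proposition 5. On any other segment in a mixed component $S$, either no configuration is rising or none is falling. Such a segment stays below height $s-\gamma$. The segments in $S$ therefore use:

- at most $s(s-\gamma+1)$ configurations of height at most $s-\gamma$;
- for each high segment, at most $s\lceil e/g\rceil$ configurations with height in $(s-\gamma,M]$, since the segment stays in one class;
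- for each of the at most $g$ high segments, at most $(\gamma s+\Delta)/g$ further configurations.

By Lemma 6 the total is at most $sn+s+\Delta$. Add the bounds of Lemma 4 and the at most $n$ configurations with counter zero. We obtain a path of length at most
$$n^2+2n+\sum_{S\text{ mixed}}\Delta_S .$$
Since $(s+2)^2/2\le s^2/2+4s$, part (a) follows. Taking $\Delta_S=9\ell s$ gives part (b). ∎

## 4. Proof of Proposition 5

All walks in this section lie in $S$.

### 4.1 Reaching the cycles

**Lemma 7.** Let $C$ be a cycle of effect $A>0$. Then $f^+(v)\le s-A$ for all $v$. For every $x$ and $e\ge0$, some run from $(x,f^+(x)+e)$ stays at height at most $s-A+e$ and reaches a configuration from which $C$ can be followed forever.

*Proof.* Follow $C$ forever in both directions, allowing all integer heights. The last visits to heights $1,\dots,A$ have distinct states, because two visits to one state differ in height by a multiple of $A$. Let $R$ be this set of $A$ states. From any of them, $C$ can be followed forever starting at height $0$. A shortest walk from $v$ to $R$ has at most $s-A$ edges, so $f^+(v)\le s-A$.

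For the second statement we may assume $e=0$. Take a shortest run from $(x,f^+(x))$ to a state of $R$, and let $(v,H)$ be any point on it.

Suppose the run has not touched height $0$ up to and including this point. Lower this prefix by $1$. Its start is then not rising, so $(v,H-1)$ is not rising. Hence $H\le f^+(v)\le s-A$.

Otherwise, let $\lambda$ be the least height from this point on. Mark the following $H+1$ positions:

- the last earlier visits to heights $H-\lambda,\dots,H-1$;
- the point itself;
- the first later visits to heights $H-1,\dots,\lambda$.

Suppose two marks have the same state, the earlier at height $h$ and the later at height $h'$. Delete the piece between them, shifting the remainder by $h-h'$. If $h\ge h'$, the result is a run. If $h<h'$, the earlier mark is of the first kind, so $h'-h\le\lambda$. The remainder had heights at least $\min(h',\lambda)\ge h'-h$, so the result is again a run. Both cases contradict minimality.

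Thus the marked states are distinct. At most one of them lies in $R$, so $H+1\le s-A+1$. ∎

### 4.2 Common setup, and the bound for short cycles

In each case below we choose a positive cycle $C$ and a negative cycle $D$, depending only on $S$. Write their effects as $A$ and $-B$, and put
$$\gamma=\gcd(A,B),\qquad k=\gamma/g,\qquad\Lambda=AB/\gamma .$$
Lemma 7 and its symmetric version give property 1. They also give runs from $X$ to some $X'$ and from some $Y'$ to $Y$, both of height at most $M$, together with two infinite runs:

- the ray $R^+$, which starts at $X'$ and follows $C$ forever;
- the ray $R^-$, which follows $D$ from the infinite past and ends at $Y'$.

It remains to join $X'$ to $Y'$. The *extension* of a ray continues it in the other direction, allowing negative heights.

We use two counting facts and their symmetric versions. A walk along $C$ drops by at most the number of $-1$ edges of $C$. If a part of $R^+$ has height at most $M+x$, where $x\ge0$, it visits each state at most $1+x/A$ times above $M$.

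Let $\hat S$ be the graph obtained from the configurations in the class of $X$ by reducing heights modulo $\gamma$. It has $k$ vertices over each state. It is strongly connected, since the effects of closed walks at any state generate $g\mathbb Z$. The rays project to cycles $\hat C$ and $\hat D$ in $\hat S$, which are copies of $C$ and $D$.

Let $\mu$ be a path in $\hat S$ from $\hat C$ to $\hat D$. Consider the starting heights at which $\mu$ begins on the extension of $R^+$ and ends on the extension of $R^-$. By the Chinese remainder theorem they form one residue class modulo $\Lambda$. Every sufficiently large such height gives a run from $X'$ to $Y'$ that follows $R^+$, then $\mu$, then $R^-$.

**The bound $\Delta=9\ell s$.** Choose $C,D$ of length at most $\ell$. Let $\mu$ be a simple path between the images of $X'$ and $Y'$. It has at most $ks=\gamma s/g$ vertices. Start it at the height in $[M+ks,\ M+ks+\Lambda)$ with the required residue. This gives a run from $X'$ to $Y'$.

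The $R^+$ part has height at most $M+ks+\Lambda+s$. So it visits each state at most $1+(ks+\Lambda+s)/A\le4s/g$ times above $M$. For the $R^-$ part the bound is $1+(2ks+\Lambda+s)/B\le5s/g$. Together they contribute at most $9\ell s/g$ configurations, as required.

For $\Delta=(s+2)^2/2$ we choose the cycles more carefully. Two cycles are *compatible* if their common vertices and edges form the empty graph or a single path, possibly a single vertex. A *good pair* consists of a positive and a negative cycle that are compatible.

### 4.3 When a good pair exists

Let $(C,D)$ be good. Let $K=C\cup D$ have $m$ edges, of which $U$ have weight $+1$ and $W$ have weight $-1$. The only cycles of $K$ are $C$ and $D$.

The *pieces* of $K$ are its connected components: either $K$ itself, or $C$ and $D$. For a piece $P$, define $U_P,W_P$ in the same way as $U,W$. Let $t$ be the number of pieces plus the number of states of $S$ outside $K$. In both cases
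$$m\le s+1,\qquad m+t=s+2 .$$
We need two inequalities:
$$|C|B+|D|A\le m^2/2,\tag{2}$$
$$\sum_P\max\{|C|W_P,\ |D|U_P\}\le m^2/2.\tag{3}$$

For (2), write $w$ for edge weight. The left side equals $\sum_{\alpha\in C,\,\beta\in D}(w(\alpha)-w(\beta))$. Each unordered pair of edges of $K$ contributes at most the absolute difference of its weights. The total is therefore at most $U(m-U)+W(m-W)\le m^2/2$.

For (3) with one piece, let $y$ count the edges of $C$ with nonnegative weight. Then $|C|W\le2y(m-y)\le m^2/2$, and $|D|U$ is symmetric. With two pieces, put $c=|C|$ and $d=|D|$. The sum is at most $\max(c^2/2,cd)+\max(cd,d^2/2)\le(c+d)^2/2$.

Since $\gamma$ divides $A$ and $B$, each piece lifts to $k$ disjoint copies in $\hat S$. We call these copies *blocks*. They are strongly connected.

**Case 1: $\hat C$ and $\hat D$ lie in different blocks.**

Among walks from $\hat C$ to $\hat D$, choose $\mu$ with the fewest non-block edges, and then with the fewest edges. It is a simple path, meeting $\hat C$ only at its start and $\hat D$ only at its end. After taking a non-block edge from a block, it never visits that block again. Thus it has at most $kt$ non-block edges.

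Place $\mu$ at the least height that gives a run $R^+,\mu,R^-$. Let $a\ge0$ be least such that the $R^+$ part visits each state at most $a+1$ times above $M$. Define $b$ likewise for $R^-$. The run has at most $ks+a|C|+b|D|$ configurations above $M$. Since $m^2/2+mt\le\Delta$, it suffices to prove
$$g(a|C|+b|D|)\le m^2/2+mt.\tag{4}$$
Lowering $\mu$ by $\Lambda$ must fail, for one of three reasons.

*(i) Its end is no longer on $R^-$.* Then the $R^-$ part consists of at most $A/\gamma-1$ full turns and a partial turn. Hence $b\le A/\gamma-1$, and the full turns drop by at most $\Lambda-B$.

The graphs $\hat C,\mu,\hat D$ are edge-disjoint, so together they have at most $k(W+t)$ edges of weight $-1$. Since $Y'$ has height at most $M$, the $R^+$ part has height at most $M+\Lambda-B+k(W+t)$. With $\theta=\gamma/A\le1$, this gives
$$ga\le(1-\theta)\frac Bk+\theta(W+t),\qquad gb\le(1-\theta)\frac Ak .$$
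By (2) and (3), the left side of (4) is at most $(1-\theta)m^2/2+\theta m^2/2+mt$.

*(ii) Its start is no longer on $R^+$.* This is symmetric to (i).

*(iii) Some point of $\mu$ has height below $\Lambda$.* Split $\mu$ there into $\mu_1,\mu_2$. Let $t_i$ count the non-block edges of $\mu_i$, so $t_1+t_2\le kt$. For each piece $P$, let $k_{i,P}$ be one less than the number of copies of $P$ met by $\mu_i$, or $0$ if it meets none. Only a block containing the splitting point can be met by both halves. Hence $k_{1,P}+k_{2,P}\le k-1$.

Counting the $-1$ edges of $\hat C\cup\mu_1$ shows that the $R^+$ part has height at most
$$\Lambda-1+W+\sum_Pk_{1,P}W_P+t_1 .$$
Also $W-1\le m-U-1\le s-\gamma\le M$, because $U\ge A\ge\gamma$. Using $g/A\le1/k$, and arguing symmetrically for $b$, we get
$$ga\le\frac1k\Big(B+\sum_Pk_{1,P}W_P+t_1\Big),\qquad gb\le\frac1k\Big(A+\sum_Pk_{2,P}U_P+t_2\Big).$$
By (2) and (3), the left side of (4) is at most $\frac1k\cdot\frac{m^2}2+\frac{k-1}k\cdot\frac{m^2}2+mt$. This completes Case 1.

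**Case 2: $\hat C$ and $\hat D$ lie in the same block.**

Now $C\cap D$ is a path $I$. The extensions of the rays intersect in copies $I_j$ of $I$, $j\in\mathbb Z$, with $I_{j+1}$ lying $\Lambda$ above $I_j$. Take the least $j$ for which some configuration of $I_j$ lies on both rays.

*Suppose $R^-$ misses $I_{j-1}$.* Switch from $R^+$ to $R^-$ at the last configuration of $I_j$ on $R^-$, which also lies on $R^+$. The resulting run uses the edge of $D$ entering $I$ at most $A/\gamma-1$ times. So it has at most $(A/\gamma-1)|D|+s-|C|$ configurations after the switch.

Every suffix of this run decomposes into a simple path in $K$, copies of $C$, and at most $A/\gamma-1$ copies of $D$. All its heights are therefore at most $M+\Lambda-B+W$. The number of configurations above $M$ is at most $s+a|C|+b|D|$, where $a=(\Lambda-B+W)/A$ and $b=A/\gamma-1$. These values satisfy the estimates in (i), so (4) holds.

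*Suppose $R^+$ misses $I_{j-1}$.* This is symmetric.

*Suppose both rays meet $I_{j-1}$.* They meet it in disjoint parts, so both $Y'$ and $X'$ lie on it, with $Y'$ first. From $X'$, follow $C$ for $B/\gamma$ turns to reach $I_j$. Then follow $D$ for fewer than $A/\gamma$ turns to reach $Y'$. By (2), this uses at most $m^2/(2\gamma)\le\Delta/g$ configurations.

### 4.4 When no good pair exists

An *ear* of a subgraph is a non-empty path or cycle whose ends lie in the subgraph and whose edges and inner vertices do not. An ear of a cycle $C$, closed up along $C$, is a cycle compatible with $C$.

**Lemma 8.** If $S$ has no good pair, it has cycles of effects $g$ and $-g$.

*Proof.* Choose cycles $C,D$ of effects $A>0$ and $-B<0$ such that $K=C\cup D$ has the fewest edges. They intersect, so $K$ is strongly connected.

By minimality, every positive cycle $Z$ in $K$ contains all edges of $C\setminus D$. Whenever $Z$ contains an edge of $C$, it contains the next edge of $C$. Indeed, that edge either lies in $C\setminus D$ or is the only edge of $K$ leaving its tail. Hence $Z=C$. Likewise $D$ is the only negative cycle in $K$.

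The cycle $D$ contains an ear of $C$. Close this ear along $C$ to get a cycle $Z\ne C$. It is compatible with $C$, so $Z\ne D$. Thus $Z$ has an edge in $C\setminus D$ and an edge in $D\setminus C$. The edge multiset $C+D-Z$ decomposes into cycles, none equal to $C$ or $D$. These cycles and $Z$ all have effect $0$. Therefore $A=B$.

Suppose $A\ne g$. Extend $K$ to a maximal strongly connected subgraph $K'$ whose cycle effects are all divisible by $A$. Then $K'\ne S$, so $K'$ has an ear $E$, say from $y$ to $x$. All walks from $x$ to $y$ in $K'$ have congruent effects modulo $A$. By maximality, every cycle $E+Q$, where $Q$ is a simple path from $x$ to $y$ in $K'$, has nonzero effect.

These cycles all have the same sign. Given $Q_1\ne Q_2$, follow $Q_2$ until it first leaves $Q_1$ and next meets $Q_1$, and then continue along $Q_1$. Call this path $Q_3$. The cycles $E+Q_1$ and $E+Q_3$ are compatible, so they have the same sign. Moreover $Q_3$ shares a longer prefix with $Q_2$ than $Q_1$ does. Repeating this step reaches $Q_2$.

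Now take any $Q$. If it meets $C$, reroute it along $C$ between its first and last vertices on $C$. The resulting cycle $E+Q$ is compatible with $C$, so it is positive. Doing the same with $D$ gives a negative one. This contradiction proves $A=g$. ∎

Choose $C,D$ with $A=B=\gamma=g$. We find a run from $X'$ to $Y'$ with at most $s+s^2/(2g)$ distinct configurations above $M$, which suffices.

The extension of $R^+$ contains every configuration of our class whose state is on $C$, and similarly for $R^-$ and $D$. Since $C$ and $D$ intersect, the rays meet. Let $J$ be the last configuration of $R^-$ that lies on $R^+$.

*Suppose $R^-$ visits no state of $C$ after $J$.* Switch rays at $J$. At most $s-|C|$ configurations follow $J$. Let $y$ count the edges of $C$ with nonnegative weight, so $|C|\le2y$. The $R^+$ part has height at most $M+(s-|C|)+(|C|-y)=M+s-y$. The number of configurations above $M$ is at most
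$$s+\frac{|C|(s-y)}g\le s+\frac{s^2}{2g}.$$

*Otherwise*, let $J_1$ be the next configuration of $R^-$ whose state is on $C$. It is not on $R^+$, so it precedes $X'$ on the extension of $R^+$. The walk from $J$ to $J_1$ is an ear of $C$. Closing it along $C$ gives a cycle of nonnegative effect, since there is no good pair. So, following $C$ from $J_1$, we reach the state of $J$ in fewer than $|C|$ steps, at a height at least that of $J$. Consequently $R^+$ reaches $J$ in fewer than $|C|$ steps from $X'$.

Apply the symmetric argument to the first configuration $J'$ of $R^+$ that lies on $R^-$. Either we are done, or $R^-$ has fewer than $|D|$ steps after $J'$. In the latter case, switch rays at $J'$. Since $J'$ is no later than $J$ on $R^+$, both parts of the run have at most $s$ configurations.

Each part has an end of height at most $M$, so each has at most $s-g$ configurations above $M+g$. Our class has only $s$ configurations with height in $(M,M+g]$. The total above $M$ is at most
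$$s+2(s-g)\le s+\frac{s^2}{2g}.$$
This proves Proposition 5, and with it Theorem 1. ∎

## 5. Proof of Corollary 3

The upper bounds use the reductions of [1].

For an automaton, add decrementing loops at the final states, apply Theorem 1, and cut the path at its first final state. For the lower bound, label every transition of the system in Section 2 by a letter, and take its start and end states as the initial and final states.

For arbitrary counter values, let $a=\max(c,c')$, and assume $a\ge1$. On a path from $(p,c)$ to $(q,c')$, all counter values at least $a$ occur between the first and last visits to value $a$. Regard $a$ as the new zero, keeping the non-zero transitions. As zero tests, take the non-zero transitions of nonnegative weight. Also take $(u,0,v)$ whenever some path from $(u,a)$ to $(v,a)$ has all inner counter values below $a$.

Shortening the path in this system and expanding the new tests gives a path with at most $L(n)+1$ configurations of counter value at least $a$. After repetitions are removed, it has at most $na$ other configurations. Its length is thus at most $L(n)+na$. ∎
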